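\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}
\newtheorem{notation}[teo]{Notation}

\begin{document}

\title[Brownian motion in a periodic potential]{Brownian motion for a particle in a periodic potential coupled to a harmonic chain}
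\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an invariance principle, with strictly positive diffusion constant, for a particle of mass $M$ that moves in a periodic potential $V$ and is attached to an infinite harmonic chain in thermal equilibrium (Rubin's model). The dynamics is Hamiltonian, and the mass, the temperature and the potential are held fixed. We assume only that $V$ is $C^4$ and that $\max V''<4M-2$. The random force exerted by the chain is band-limited, hence determined by its own past, so the methods developed for Langevin equations do not apply. Instead we represent the trajectory by a long-range Gibbs measure on Brownian paths and prove that this measure loses memory.
\end{abstract}

\maketitle

\section{Introduction}

A particle coupled to infinitely many harmonic oscillators is one of the standard mechanical models of Brownian motion. Its theory has developed along the following lines: in \cite{Rubin}, diffusion of a free heavy particle in a harmonic chain, by an exact Gaussian computation; in \cite{FKM,Zwanzig}, the reduction of oscillator baths to Langevin equations, in general with memory; in \cite{JP}, mixing in a nonlinear potential, for reservoirs that act on the particle at almost every frequency; in \cite{Rodenhausen,HP}, the invariance principle in a periodic potential for the Langevin equation with white noise; and in \cite{OP}, the invariance principle for memory kernels that make the equation a Markov process in finitely many extra variables (see also \cite{PSV}). Stationary solutions for kernels with power-law decay, in the presence of an additional white noise, are studied in \cite{GHMN,HMN}.

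None of these nonlinear results covers a lattice bath. The frequencies of a lattice are bounded, so the random force is an entire function of time and its past determines its future. This also puts it outside the off-white noise framework of \cite{Hairer}. The bounded band has physical effects as well: a particle oscillating above the band does not radiate, and the numerical study \cite{DW} finds that this can obstruct equilibration.

In this article we prove that a particle in a periodic potential, driven by a harmonic chain, converges to Brownian motion. The Hamiltonian is
\[
  \frac{M\dot q^2}{2}+V(q)+\frac12\sum_{j\ge1}\bigl(\dot y_j^2+(y_j-y_{j-1})^2\bigr),
  \qquad y_0=q,
\]
where $V\in C^4(\R)$ is periodic and
\begin{equation}\label{eq:curv}
  \max V''<4M-2 .
\end{equation}
The only randomness is in the initial condition, which is drawn from the Gibbs measure at an arbitrary positive temperature. We show in Theorem~\ref{th:main} that, as $A\to\infty$,
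\[
  \Bigl(\frac{q(At)-q(0)}{\sqrt A}\Bigr)_{t\ge0}\ \to^d\ \bigl(\sqrt{2D}\,B(t)\bigr)_{t\ge0},
  \qquad 0<D<\infty,
\]
where $B$ is a standard Brownian motion.

The number $4M-2$ is the stiffness above which a harmonic well produces a localized mode (see \cite{DW} for $M=1$). Condition \eqref{eq:curv} does not restrict the height of the barriers of $V$ or their negative curvature. For any given $V$ it holds for all masses above an explicit finite value.

The proof has three parts. First, \eqref{eq:curv} implies that the high frequencies of the trajectory are determined by its low frequencies. This is the saddle point reduction of \cite{AZ}; a related slaving of spatial modes is used for stochastic PDE in \cite{EMS}. A change of variables on Wiener space then expresses $q$ as a function of a path $X$ whose law is a Gibbs measure relative to Brownian motion.

Second, we bound the interaction between the past and the future of $X$. Central limit theorems for such Gibbs measures are known for rapidly decaying pair interactions \cite{BS}. Here the edge of the band produces kernels that decay only like $|t|^{-5/4}$ and $|t|^{-3/2}$, a range in which one-dimensional systems can have phase transitions \cite{Dyson}. These kernels oscillate, however, and we obtain the necessary cancellations from two identities for a particle in a \emph{moving} potential.

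Third, we deduce loss of memory by coupling, using the finite-energy idea of \cite{BLP} and repeated trials as in \cite{BFG}. The resulting rate is slow, but it is enough, because a conservation law of the chain gives diffusive moment bounds in advance.

\subsection*{Improvements of earlier results}
\begin{itemize}
\item The diffusion found in \cite{Rubin} for $V=0$ is extended to nonlinear periodic potentials, with no limit of large mass, weak coupling or small potential.
\item The invariance principle of \cite{OP} requires a rational spectral density. We obtain it for a bath whose spectral density vanishes outside an interval and is singular at the endpoints. To our knowledge no central limit theorem was known for this model with any nonconstant periodic $V$.
\end{itemize}

\begin{rem}
We do not claim that \eqref{eq:curv} is necessary for diffusion. Potentials of larger curvature are not covered by our method.
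\end{rem}

\section{Notation and assumptions}

Throughout, $V\in C^4(\R)$ has period $a>0$ and satisfies \eqref{eq:curv}. Since $\max V''\ge0$, we have $M>1/2$. In the variables $v=z_0=\dot q$, $z_{2j-1}=y_j-y_{j-1}$ and $z_{2j}=\dot y_j$, the equations of motion are
\begin{equation}\label{eq:motion}
  \dot q=v,\qquad M\dot v=z_1-V'(q),\qquad \dot z_j=z_{j+1}-z_{j-1}\quad(j\ge1).
\end{equation}
This vector field is globally Lipschitz on the Hilbert space where $\sum_{j\ge1} j^{-2}z_j^2<\infty$.

Let $\mu_0$ be the product measure under which $q$ is uniform modulo $a$, and $v$ and the $z_j$, $j\ge1$, are centered Gaussians of variances $1/(\beta M)$ and $1/\beta$. The Gibbs measure is the probability measure $\mu$ proportional to $e^{-\beta V(q)}\mu_0$. Setting $z_j=0$ for $j>n$ gives a finite system that preserves volume and energy. Its solutions converge to those of \eqref{eq:motion} as $n\to\infty$, by Gronwall's inequality, so $\mu$ is invariant.

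Multiplying all coordinates by $\sqrt{\beta/2}$ and the energy by $\beta/2$ does not change the range of $V''$. We may therefore assume in the proofs that $\beta=2$.

\begin{notation}
We write $\jb t=1+|t|$, $(f,g)=\int fg$ and $\hat f(\omega)=\int e^{-i\omega t}f(t)\,dt$. A convolution kernel $A$ is identified with its operator, and $A^T(t)=A(-t)$. We put
\[
  p(t)=\jb t^{-3/2},\qquad f^*=|f|+p*|f|,\qquad \eta=1/50 .
\]
Note that $p*\jb\cdot^{b}\le C_b\jb\cdot^{b}$ for $-3/2\le b<1/2$. For a real function $f$ let
\[
  \|f\|_{(b)}=\sup_t\,\jb t^{-b}|f(t)|+\sup_t\,\jb t^{-1/2-b}\Bigl|\int_0^te^{2is}f(s)\,ds\Bigr| .
\]
Constants $C,c>0$ depend only on $M$ and $V$. In particular they do not depend on the time horizon $T$ used below.
\end{notation}

\subsection*{The free particle}

Take $V=0$, and let $G_0(t)$ be the displacement of the particle caused by a unit impulse at time $0$, so that $G_0=0$ on $(-\infty,0]$. The Laplace transform of \eqref{eq:motion} at a point $u$ with $\re u>0$ is solved by $z_j=(-\theta)^jv$, where $\theta=\sqrt{1+u^2/4}-u/2$. Hence $G_0'$ has Laplace transform $1/(Mu+\theta)$ and Fourier transform $1/Z$, where
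\[
  Z(\omega)=i(M-\tfrac12)\omega+\sqrt{1-\omega^2/4}.
\]
For $|\omega|>2$ the root means $i\sign(\omega)\sqrt{\omega^2/4-1}$. The function $Z$ has no zeros, and
\begin{equation}\label{eq:coercive}
  -\re\bigl(i\omega Z(\omega)\bigr)\ge(M-\tfrac12)\omega^2 .
\end{equation}
Under $\mu_0$ the free velocity is a stationary Gaussian process with covariance $\frac12G_0'(|t|)$. Its spectral density is $\re(1/Z)=\hat\kappa^2$, where
\[
  \hat\kappa(\omega)=\frac{(1-\omega^2/4)^{1/4}}{\sqrt{1+M(M-1)\omega^2}}\quad(|\omega|\le2),
  \qquad \hat\kappa(\omega)=0\quad(|\omega|>2).
\]

We realize the free motion as a smoothed Brownian path. Let $\cE$ be the separable Banach space of continuous $X\colon\R\to\R$ such that $\jb t^{-\eta}\osc_{[t-1,t]}X\to0$ as $|t|\to\infty$. Its norm is $|X(0)|$ plus the supremum of this quantity. Let $\cW$ be the law on $\cE/a\mathbb Z$ of a standard two-sided Brownian motion with $X(0)$ uniform modulo $a$. For $X\in\cE$ set
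\[
  \bar X(t)=\int_{t-1}^tX(s)\,ds,\qquad e(t)=e_X(t)=X(t)-X(t-1).
\]
The Fourier transform of $\one_{[0,1]}$ does not vanish on $[-2,2]$, so we can write $\kappa=\kappa_1*\one_{[0,1]}$ with $\hat\kappa_1$ supported in $[-2,2]$. Define
\[
  K(t)=\int_{-\infty}^t\kappa_1(s)\,ds-\one_{\{t>0\}},\qquad \cS X=\bar X+K*e_X .
\]
Both $\kappa_1$ and $K$ are $O(\jb t^{-5/4})$; see the Appendix. We have $(\cS X)'=\kappa_1*e_X$, and under $\cW$ this process has spectral density $\hat\kappa^2$. Thus $\cS X$ has under $\cW$ the law of the free motion under $\mu_0$.

\section{Background results and the Gibbs representation}

We begin with two consequences of the Hamiltonian structure. The first uses a conservation law, in the spirit of the bounds of \cite{SS,ST} for a particle in an ideal gas.

\begin{lema}[Diffusive bound]\label{lem:moments}
For $t\ge0$ and $r\ge2$ we have $\|q(t)-q(0)\|_{L^r(\mu)}\le C\sqrt{rt}$.
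\end{lema}

\begin{proof}
For $t\le1$ integrate the stationary variable $v$, which is Gaussian at each time. For $t>1$ let $n=\lceil t\rceil$ and
\[
  U=\sum_{j=1}^n\Bigl(1-\frac{j-1}n\Bigr)z_{2j-1},\qquad P=\frac1n\sum_{j=1}^nz_{2j}.
\]
By \eqref{eq:motion}, $\dot U=P-v$, so $q(t)-q(0)=U(0)-U(t)+\int_0^tP\,ds$. At each time $U$ and $P$ are centered Gaussians of variances at most $n$ and $1/n$. Minkowski's inequality finishes the proof.
\end{proof}

The second is a form of the work identity of Bochkov and Kuzovlev \cite{BK}.

\begin{lema}[Work inequality]\label{lem:work}
Let $k$ be Lipschitz on $[0,T]$, and replace $V'(q)$ in \eqref{eq:motion} by $F(t)=V'(q(t)+k(t))$. Then $\bE_{\mu_0}\exp\bigl(-2\int_0^TFk'\bigr)\le e^{2\osc V}$.
\end{lema}

\begin{proof}
The truncated system preserves volume, and the energy $\frac12(Mv^2+\sum_{j\ge1} z_j^2)$ changes by $-\int_0^TFv$. Hence $\bE_{\mu_0}\exp(2\int_0^TFv)=1$ for that system. Now $\int_0^TFv=[V(q+k)]_0^T-\int_0^TFk'$, and Fatou's lemma removes the truncation.
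\end{proof}

Next we modify the Green function $G_0$ inside the band. By \eqref{eq:curv} there is an even function $0\le\chi\in C_c^\infty((-2,2))$ with
\begin{equation}\label{eq:chi}
  (M-\tfrac12)\omega^2+\chi(\omega)\ge\max V''+c\qquad\text{for all }\omega\in\R .
\end{equation}
Define real functions $G$, $\lambda$ and $\ell$ by
\[
  \hat G=\frac1{i\omega Z-\chi},\qquad
  \hat\lambda=\frac{\chi\,\hat G}{\hat\kappa\, Z},\qquad
  \ell(t)=\int_{-\infty}^t\lambda(s)\,ds .
\]
Here $\hat\lambda\in C_c^\infty((-2,2))$, so $\lambda$ is a Schwartz function. The kernel $G$ is continuous and $|G|\le Cp$ (see the Appendix). Moreover
\begin{equation}\label{eq:ell}
  \cS\ell=G-G_0 ,
\end{equation}
because both sides vanish at $-\infty$ and their derivatives have the same Fourier transform $\chi\hat G/Z=i\omega\hat G-1/Z$.

Call a Borel function $W$ on $\R$ \emph{admissible} if $\min V''\le W\le\max V''$. This interval contains $0$. The next two lemmas are proved in the Appendix. The first is a variant of Jaffard's theorem \cite{Jaffard}.

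\begin{lema}\label{lem:R}
For every admissible $W$ there is a continuous kernel $R_W$ with $|R_W(t,s)|\le Cp(t-s)$ and
\[
  R_W+GWR_W=G=R_W+R_WWG .
\]
Consequently $(1+GW)^{-1}=1-R_WW$, both on $L^2$ and on bounded functions, and $R_{W'}-R_W=-R_{W'}(W'-W)R_W$.
\end{lema}

Let $\one_-$ and $\one_+$ be the indicators of $(-\infty,0]$ and $(0,\infty)$. The part of a convolution that crosses the origin is
\[
  \cC_Af=\one_-(A*f)-A*(\one_-f).
\]

\begin{lema}\label{lem:cross}
Let $A$ be one of $K$, $G$, $G^T$. Then, for $g$ of compact support,
\[
  |\cC_Af(t)|\le C\|f\|_{(2\eta)}\jb t^{-7/10},\qquad
  |(g,\cC_Af)|\le C\|f\|_{(2\eta)}\|g\|_{(2\eta)} .
\]
\end{lema}

Fix $T>0$ and put $I=[0,T]$. To a bounded Borel function $q$ on $I$ we associate
\[
  F=\one_IV'(q),\qquad W=\one_IV''(q).
\]
The map $q\mapsto (q+G*F)|_I$ is $C^3$ for the supremum norm. By Lemma~\ref{lem:R} its derivative $1+GW$ has a uniformly bounded inverse. By Hadamard's global inverse function theorem the map is a diffeomorphism, and we denote its inverse by $\bq$. Thus
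\begin{equation}\label{eq:elliptic}
  q=\bq(x)\iff q+G*F=x\ \text{ on } I,\qquad\text{and}\qquad |D\bq(x)k|\le Ck^* .
\end{equation}
Functions on $I$ are extended by zero when they are convolved.

The operators $G$ and $G_0$ map $L^2(I)$ into $H^2(I)$, so they are of trace class on $L^2(I)$. The determinant $\det(1+GW)$ on $L^2(I)$ is positive, since $1+sGW$ is invertible for $0\le s\le1$. For a locally bounded function $\zeta$ define
\[
  \Psi(q,\zeta)=-(F,\zeta)+\tfrac12\|\lambda*F\|_2^2+\log\det(1+GW),\qquad
  \cH(x,\zeta)=\Psi(\bq(x),\zeta).
\]
If $n$ is a bounded integer-valued Borel function, then $\bq(x+an)=\bq(x)+an$ by periodicity. Hence
\begin{equation}\label{eq:periodic}
  \cH(x+an,\zeta)=\cH(x,\zeta).
\end{equation}

\begin{lema}\label{lem:H}
We have $D_x\cH(x,\zeta)k=(\gamma,k)$, where $\gamma=\gamma(x,\zeta)$ is supported in $I$ and solves
\begin{equation}\label{eq:gamma}
  (1+WG^T)\gamma=\nabla\Psi:=W\,(\lambda^T*\lambda*F-\zeta)+\one_IV'''(q)\,R_W(t,t)
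\end{equation}
with $q=\bq(x)$. Moreover
\begin{equation}\label{eq:hess}
  |\gamma|\le C(1+\zeta^*),\qquad
  |D_x^2\cH(x,\zeta)[k_1,k_2]|\le C\int(1+\zeta^*)\,k_1^*k_2^* .
\end{equation}
\end{lema}

\begin{proof}
The first two derivatives of $W\mapsto\log\det(1+GW)$ are
\begin{equation}\label{eq:logdet}
  \int R_W(t,t)w(t)\,dt
  \qquad\text{and}\qquad
  -\iint R_W(t,s)R_W(s,t)w_1(t)w_2(s)\,ds\,dt .
\end{equation}
So $\nabla\Psi$ is the gradient of $\Psi$ in $q$, and \eqref{eq:gamma} is the chain rule. Since $|\nabla\Psi|\le C(1+|\zeta|)$, Lemma~\ref{lem:R} gives the bound on $\gamma$.

Put $u_i=D\bq(x)k_i$. Then $D^2\bq(x)[k_1,k_2]=-R_W(V'''(q)u_1u_2)$, and
\[
  |D_q^2\Psi[u_1,u_2]|\le C\int(1+|\zeta|)|u_1u_2|+C(|u_1|,p*|u_2|).
\]
The Hessian of $\cH$ is $D_q^2\Psi[u_1,u_2]+(\nabla\Psi,D^2\bq(x)[k_1,k_2])$. Its bound follows from $|u_i|\le Ck_i^*$ and $p*k_i^*\le Ck_i^*$.
\end{proof}

For $X\in\cE$ let $\zeta_X(s)=\int\lambda(t-s)\,dX(t)$, defined by integration by parts. Since $\hat\lambda$ is supported in $(-2,2)$, the function $\zeta_X$ is the convolution of $e_X$ with a fixed Schwartz function.

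\begin{prop}[Gibbs representation]\label{prop:gibbs}
Let $k$ be a bounded Borel function on $I$, and let $B$ have law $\cW$. Let $q$ solve the Volterra equation
\begin{equation}\label{eq:volterra}
  q+G_0*F=\cS B\ \text{ on } I,\qquad F=\one_IV'(q+k),
\end{equation}
and put $X=B+\ell*F$. Then $q+k=\bq(\cS X+k)$, and the law of $X$ is
\[
  \exp\bigl(-\cH(\cS X+k,\zeta_X)\bigr)\,\cW(dX).
\]
\end{prop}

\begin{proof}
By \eqref{eq:ell}, $\cS X=\cS B+(G-G_0)*F=q+G*F$ on $I$. This is the first claim. The same computation read backwards shows that $B\mapsto X$ is a homeomorphism of $\cE$, with inverse
\[
  \Xi(X)=X-\ell*F,\qquad F=\one_IV'\bigl(\bq(\cS X+k)\bigr).
\]

Give $X(0)$ a standard normal law for the moment. Then $\cE$ is an abstract Wiener space, with Cameron--Martin norm $|h|^2=h(0)^2+\|h'\|_2^2$. Since $(\ell*F)'=\lambda*F$ is a Schwartz function, $\ell*F$ lies in $\cE^*$, and it depends on $X$ in a $C^1$ way. With $W=\one_IV''(q+k)$,
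\[
  D\Xi=1-\ell*W(1+GW)^{-1}\cS .
\]
The map $f\mapsto\ell*f$ from $L^2(I)$ to the Cameron--Martin space is of trace class, because its kernel is smooth. Permuting the factors in the determinant and using \eqref{eq:ell},
\[
  \det D\Xi=\det\bigl(1-(G-G_0)W(1+GW)^{-1}\bigr)=\frac{\det(1+G_0W)}{\det(1+GW)}=\frac1{\det(1+GW)} .
\]
The last step holds because the Volterra operator $G_0W$ has no nonzero eigenvalue.

Now apply Theorem~\ref{th:kuo}. The part of its exponential factor that involves $X(0)$ is the ratio of the normal densities at $\Xi(X)(0)$ and at $X(0)$. It disappears when the law of $X(0)$ is replaced by Lebesgue measure. What remains is
\[
  \det(1+GW)^{-1}\exp\bigl((F,\zeta_X)-\tfrac12\|\lambda*F\|_2^2\bigr).
\]
This density is invariant under $X\mapsto X+a$, and $\Xi$ commutes with that shift. So the formula passes to $\cE/a\mathbb Z$.
\end{proof}

By Duhamel's formula, \eqref{eq:volterra} describes the particle in the potential $V(\cdot+k(t))$, started from $\mu_0$. From now on we regard
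\[
  x=\cS X,\quad \zeta=\zeta_X,\quad q=\bq(x),\quad F,\quad W,\quad \gamma=\gamma(x,\zeta)
\]
as functions of $X$. We consider the two probability measures
\[
  \nu_0=e^{-\cH(x,\zeta)}\cW,\qquad \nu=\text{const}\cdot e^{-H(X)}\cW,\qquad H(X)=\cH(x,\zeta)+2V(q(0)).
\]
Under $\nu$, the path $q$ has the law of the equilibrium trajectory on $[0,T]$. The density $d\nu/d\nu_0$ lies between two positive constants.

\begin{rem}\label{rem:gauss}
Under $\nu_0$, the path $X$ is a Brownian motion plus a function whose derivative $\lambda*F$ is bounded by $C$. So each of $e(t)$, $\zeta(t)$ and, for $t\in I$,
\[
  q(t)-X(t)=\bar X(t)-X(t)+K*e(t)-G*F(t)
\]
is a centered Gaussian of bounded variance plus a bounded variable. These variables, and $\zeta^*(t)$ by Jensen's inequality, have exponential moments of all orders, uniformly in $t$ and $T$.
\end{rem}

\section{Large deviations estimates and loss of memory}

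\subsection{Oscillatory averages}

The slowly decaying parts of $K$ and $G$ oscillate at the edge frequency $2$. We therefore measure the size of a path near time $0$ by
\[
  N_0(X)=1+\osc_{[-1,0]}X+\|e\|_{(\eta)}+\|F\|_{(\eta)}+\|\gamma\|_{(\eta)} .
\]
We define $N_\tau(X)$ in the same way, with the origin of time moved to $\tau$.

\begin{teo}[Oscillatory LD]\label{th:size}
For all $\tau\in\R$ and $\Lambda>0$ we have $\nu(N_\tau>\Lambda)\le Ce^{-c\Lambda}$.
\end{teo}

\begin{proof}
It is enough to work with $\nu_0$; write $\bE$ for its expectation. For a deterministic bounded $k$ on $I$ let $\Delta_k=\cH(x+k,\zeta)-\cH(x,\zeta)$. The law in Proposition~\ref{prop:gibbs} has total mass one, so
\begin{equation}\label{eq:norm}
  \bE\, e^{-\Delta_k}=1 .
\end{equation}
By \eqref{eq:hess},
\[
  |\Delta_k-(\gamma,k)|\le Q_k:=C\int(1+\zeta^*)(k^*)^2 .
\]
Let $k$ range over a bounded subset of $L^2$. Since $\|k^*\|_2\le C\|k\|_2$, Jensen's inequality and Remark~\ref{rem:gauss} show that every exponential moment of $Q_k$ is bounded. By Cauchy--Schwarz and \eqref{eq:norm},
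\[
  \bE\, e^{-(\gamma,k)}\le\bE\, e^{(Q_{2k}-\Delta_{2k})/2}\le\bigl(\bE\, e^{Q_{2k}}\bigr)^{1/2}.
\]
Applying this to $\pm k$ and $\pm2k$ gives
\begin{equation}\label{eq:gammaLD}
  \bE\, e^{|(\gamma,k)|}\le C,\qquad \bE\, e^{|\Delta_k|}\le C\qquad\text{if }\|k\|_2\le1 .
\end{equation}

Now let $k$ be Lipschitz with $\|k\|_2+\|k'\|_2\le1$, and put $F_k=\one_IV'(\bq(x+k))$. Lemma~\ref{lem:work} and Proposition~\ref{prop:gibbs} give
\[
  \bE\exp\bigl(-2(F_k,k')-\Delta_k\bigr)\le C .
\]
By \eqref{eq:elliptic}, $\|F_k-F\|_2\le C$, so we may replace $F_k$ by $F$. Cauchy--Schwarz and \eqref{eq:gammaLD}, used for $k$ and $-k$, yield
\begin{equation}\label{eq:FLD}
  \bE\, e^{|(F,k')|}\le C .
\end{equation}

Let $J$ be an interval of length $n\ge1$. We claim that
\begin{equation}\label{eq:osc}
  \bE\exp\Bigl(\frac{c}{\sqrt n}\Bigl|\int_Je^{2is}f(s)\,ds\Bigr|\Bigr)\le C
  \qquad\text{for } f=\gamma,\ F,\ e .
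\end{equation}
For $\gamma$, use \eqref{eq:gammaLD} with $k$ proportional to $\one_{J\cap I}\cos2s$ and to $\one_{J\cap I}\sin2s$. For $F$, use \eqref{eq:FLD} with $k$ proportional to $\sin 2s$, or to $\cos 2s$, between the first and last zeros of that function in $J\cap I$, and $k=0$ elsewhere. The omitted pieces contribute $O(1)$, because $F$ is bounded. Finally, $e=e_B+\varphi*F$ with $\varphi=\lambda*\one_{[0,1]}$. The first term contributes a centered Gaussian of variance $O(n)$. The second contributes $\hat\varphi(-2)\int_Je^{2is}F\,ds+O(1)$. This proves \eqref{eq:osc}.

The oscillation of $X$ and the pointwise supremum for $e$ in $N_\tau$ have Gaussian tails, by Remark~\ref{rem:gauss} and a union bound over unit intervals. The latter supremum controls the one for $\gamma$, by \eqref{eq:hess}, and $F$ is bounded. Given these bounds, it suffices to consider the integrals from $\tau$ to $\tau\pm n$ for integers $n\ge1$. By \eqref{eq:osc}, for $\Lambda\ge1$ the probability that one of them exceeds $\Lambda n^{1/2+\eta}$ is at most $C\sum_ne^{-c\Lambda n^\eta}\le Ce^{-c\Lambda}$.
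\end{proof}

\subsection{Exchanging pasts}

\begin{teo}[Loss of memory]\label{th:mix}
Let $s\in\R$ and $n\ge2$. Let $E_1$ be an event determined by the increments of $X$ before time $s$, and $E_2$ an event determined by its increments after time $s+n$. Then
\[
  |\nu(E_1\cap E_2)-\nu(E_1)\nu(E_2)|\le\alpha(n):=C\exp\bigl(-c(\log n)^{1/3}\bigr).
\]
\end{teo}

The main step is to bound the energy needed to exchange the pasts of two paths. Let $X^0,X^1\in\cE$ satisfy $|X^1(\tau)-X^0(\tau)|\le a$. Let $d$ be the continuous function that equals $X^1-X^0$ on $(-\infty,\tau]$, is affine on $[\tau,\tau+1]$, and vanishes on $[\tau+1,\infty)$. Put
\[
  X^{10}=X^0+d,\qquad X^{01}=X^1-d,\qquad \cN_\tau=N_\tau(X^0)+N_\tau(X^1).
\]
Thus $X^{ij}$ agrees with $X^i$ before $\tau$ and with $X^j$ after $\tau+1$.

\begin{lema}\label{lem:swap}
The quantity $\Delta=H(X^{10})+H(X^{01})-H(X^0)-H(X^1)$ satisfies $|\Delta|\le C\cN_\tau^3$. If $X^0=X^1$ on $[\tau-L,\tau+L]$ with $L\ge1$, then $|\Delta|\le C\cN_\tau^3L^{-1/500}$.
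\end{lema}

\begin{proof}
Translate time, and with it $I$, so that $\tau=0$, and write $\cN=\cN_\tau$. Superscripts indicate the path from which a function is computed. For two functions $f^0,f^1$ put
\[
  \delta f=f^1-f^0,\qquad f^\sharp=\one_-f^1+\one_+f^0,\qquad f^\flat=\one_-f^0+\one_+f^1 .
\]
Then
\begin{equation}\label{eq:glue}
  (A*f)^\sharp=A*f^\sharp+\cC_A\delta f .
\end{equation}
Define
\[
  \epsilon=\sup_{[-1,0]}|\delta X|+\|\delta e\|_{(2\eta)}+\|\delta F\|_{(2\eta)}+\sup_t\,\jb t^{-2\eta}|\delta W(t)| .
\]
Clearly $\epsilon\le C\cN$. In Steps 1--4 we prove that
\begin{equation}\label{eq:swap}
  |\Delta|\le C\cN^2\epsilon .
\end{equation}

\emph{Step 1: the glued trajectory almost solves \eqref{eq:elliptic}.}
Let $y=q^\sharp+G*F^\sharp$ on $I$, so that $\bq(y)=q^\sharp$. By \eqref{eq:glue}, $y=x^\sharp-\cC_G\delta F$. The functions $\bar X^{10}-\bar X^\sharp$ and $e^{10}-e^\sharp$ are $O(\epsilon)$ and vanish outside $[0,2]$. Using \eqref{eq:glue} for $K$, we obtain on $I$
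\begin{equation}\label{eq:j}
  j:=x^{10}-y=j_0-\cC_K\delta e+\cC_G\delta F,\qquad |j_0|\le C\epsilon\jb t^{-5/4}.
\end{equation}
By Lemma~\ref{lem:cross}, $|j|\le C\epsilon\jb t^{-7/10}$.

Since $\zeta$ is the convolution of $e$ with a Schwartz function, we also have $\|\zeta^{10}-\zeta^\sharp\|_1\le C\epsilon$ and $|\zeta^\sharp|\le C\cN\jb t^{\eta}$. The function $\cH$ is affine in $\zeta$, with bounded coefficient $-F$. So Taylor's formula and \eqref{eq:hess} give
\begin{equation}\label{eq:taylor}
  \cH(x^{10},\zeta^{10})=\Psi(q^\sharp,\zeta^\sharp)+(\tilde\gamma,j)+O(\epsilon+\cN\epsilon^2),
  \qquad \tilde\gamma=\gamma(y,\zeta^\sharp).
\end{equation}

\emph{Step 2: $\tilde\gamma$ is close to $\gamma^\sharp$.}
By \eqref{eq:gamma} and \eqref{eq:glue},
\[
  (1+W^\sharp G^T)(\tilde\gamma-\gamma^\sharp)
  =\bigl[\nabla\Psi(q^\sharp,\zeta^\sharp)-(\nabla\Psi)^\sharp\bigr]+W^\sharp\,\cC_{G^T}\delta\gamma .
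\]
The bracket is $O(\jb t^{-2})$. Indeed, the terms containing $\zeta$ cancel, and $\lambda^T*\lambda$ is a Schwartz function. For $t>0$, the resolvent identity gives
\[
  |R_{W^\sharp}(t,t)-R_{W^0}(t,t)|\le C\int_{-\infty}^0p(t-s)^2\,ds\le C\jb t^{-2},
\]
and the same holds for $t\le0$ with $W^1$ in place of $W^0$. The last term is $O(\cN\jb t^{-7/10})$ by Lemma~\ref{lem:cross}. Applying the inverse $1-W^\sharp R_{W^\sharp}^T$, we find
\[
  |\tilde\gamma-\gamma^\sharp|\le C\cN\jb t^{-7/10}.
\]

\emph{Step 3: the linear term.}
By Steps 1 and 2, $|(\tilde\gamma-\gamma^\sharp,j)|\le C\cN\epsilon$. We also have $\|\gamma^\sharp\|_{(\eta)}\le\cN$. So \eqref{eq:j} and the second bound of Lemma~\ref{lem:cross} give $|(\gamma^\sharp,j)|\le C\cN\epsilon$. Thus \eqref{eq:taylor} becomes
\[
  \cH(x^{10},\zeta^{10})=\Psi(q^\sharp,\zeta^\sharp)+O(\cN^2\epsilon).
\]
Moreover $|q^{10}-q^\sharp|\le C\epsilon$ on $I$, by \eqref{eq:elliptic}. Both estimates also hold with $X^{01}$ and $\flat$ in place of $X^{10}$ and $\sharp$. Since $V(q^\sharp)+V(q^\flat)=V(q^0)+V(q^1)$ pointwise, the term $2V$ in $H$ contributes $O(\epsilon)$ to $\Delta$.

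\emph{Step 4: the glued energies.}
It remains to bound
\[
  \Psi(q^\sharp,\zeta^\sharp)+\Psi(q^\flat,\zeta^\flat)-\Psi(q^0,\zeta^0)-\Psi(q^1,\zeta^1).
\]
The terms $(F,\zeta)$ cancel exactly. The quadratic terms give $-(\lambda*(\one_-\delta F),\lambda*(\one_+\delta F))=O(\epsilon)$. The determinants give a mixed second difference along the admissible functions $W^0+u\one_-\delta W+u'\one_+\delta W$, where $0\le u,u'\le1$. By \eqref{eq:logdet} its modulus is at most
\[
  C\iint_{s<0<t}\jb{t-s}^{-3}|\delta W(s)|\,|\delta W(t)|\,ds\,dt\le C\epsilon .
\]
This proves \eqref{eq:swap}, and with it the first claim.

\emph{Step 5: paths that agree on $[-L,L]$.}
We may assume that $L$ is large. For $|t|\le L/2$ we have $|\delta x|=|K*\delta e|\le C\cN L^{-1/5}$. Let $J=I\cap[-L/2,L/2]$, and write $\one_J\delta F=\bar W\delta q$ with $\bar W$ admissible and supported in $J$. On $J$,
\[
  (1+G\bar W)\delta q=\delta x-G*(\one_{\R\setminus J}\,\delta F).
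\]
The right side is $O(\cN)$ on $J$, and it is $O(\cN L^{-1/5})$ for $|t|\le L/4$. By Lemma~\ref{lem:R}, $\delta q=O(\cN L^{-1/5})$ on $I\cap[-L/8,L/8]$. Hence $\delta F$ and $\delta W$ satisfy this bound on $[-L/8,L/8]$, where $\delta X$ and $\delta e$ vanish.

In the suprema that define $\epsilon$, the times $|t|\le L^{1/10}$ therefore contribute $O(\cN L^{-1/10})$. For the other times we use the bounds with exponent $\eta$ and gain a factor $\jb t^{-\eta}\le L^{-1/500}$. So $\epsilon\le C\cN L^{-1/500}$, and \eqref{eq:swap} gives the second claim.
\end{proof}

Given the path up to time $\tau$, the conditional $\nu$-law of its later increments has density proportional to $e^{-H}$ with respect to Wiener measure.

\begin{coro}\label{cor:couple}
Let $\pi^0,\pi^1$ be the conditional laws of the path given two pasts up to time $\tau$, lifted so that their values at $\tau$ differ by at most $a$.
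\begin{enumerate}
\item[(a)] There is a coupling of $\pi^0$ and $\pi^1$ under which $X^0=X^1$ on $[\tau+1,\infty)$ with probability at least $\int\exp(-C\cN_\tau^3)\,d(\pi^0\otimes\pi^1)$.
\item[(b)] If the pasts agree on $[\tau-2L,\tau]$, there is a coupling under which $X^0=X^1$ on $[\tau,\infty)$ with probability at least $\int\exp(-C\cN_{\tau-L}^3L^{-1/500})\,d(\pi^0\otimes\pi^1)$.
\end{enumerate}
\end{coro}

\begin{proof}
The function $d$ depends only on the two pasts. The map $(X^0,X^1)\mapsto(X^{01},X^{10})$ is an involution that fixes these pasts. It exchanges the future increments and adds the drifts $\pm d(\tau)$ on $[\tau,\tau+1]$. By the Cameron--Martin theorem, the image of $\pi^0\otimes\pi^1$ has density $e^{-\Delta'}$ with respect to $\pi^0\otimes\pi^1$, where $|\Delta'-\Delta|\le C|d(\tau)|\cN_\tau$.

The minimum of these two measures has mass $\int\min(1,e^{-\Delta'})\,d(\pi^0\otimes\pi^1)$. Their second marginals are $\pi^1$ and the law of $X^0+d$, and the minimum of the marginals has at least this mass. A maximal coupling of the marginals and Lemma~\ref{lem:swap} give (a).

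In case (b) we have $d(\tau)=0$, and the exchange at $\tau$ coincides with the exchange at $\tau-L$. So the second bound of Lemma~\ref{lem:swap} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mix}]
We may assume that $n$ is large. Put
\[
  L=\sqrt n,\qquad \tau_i=s+i(2L+1),\qquad m=\lfloor n/(2L+1)\rfloor .
\]
We construct two paths $X^0,X^1$, starting from independent pasts up to time $s$. At time $\tau_i$, for $0\le i<m$, we extend both paths to $\tau_{i+1}$ using the coupling of Corollary~\ref{cor:couple}(a). The trial \emph{succeeds} if the paths agree modulo $a$ on $[\tau_i+1,\tau_{i+1}]$. After the first success we complete them using part (b). If no trial succeeds, we complete them independently.

Each path is always extended according to its own conditional law. Hence both have law $\nu$, and $X^1$ is independent of the past of $X^0$ up to time $s$. The difference in the theorem is therefore at most the probability that the increments of $X^0$ and $X^1$ after time $s+n$ are not identical.

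Let $c_0$ be the constant $c$ of Theorem~\ref{th:size}. Call a past $(\sigma,\Lambda)$-\emph{good} if the conditional probability of $\{N_\sigma>\Lambda\}$ is at most $e^{-c_0\Lambda/2}$. By Markov's inequality, a past fails to be good with probability at most $Ce^{-c_0\Lambda/2}$.

Take $\Lambda_1=c_1(\log n)^{1/3}$ with $c_1$ small. If both pasts at time $\tau_i$ are $(\tau_i,\Lambda_1)$-good, trial $i$ succeeds with conditional probability at least $\frac12e^{-C\Lambda_1^3}\ge n^{-1/4}$. By Markov's inequality, the probability that fewer than $m/2$ indices have two good pasts is at most $Ce^{-c_0\Lambda_1/2}$. So the probability that no trial succeeds is at most
\[
  Ce^{-c_0\Lambda_1/2}+(1-n^{-1/4})^{m/2}.
\]

Take $\Lambda_2=L^{1/3000}$. Outside an event of probability $Cme^{-c_0\Lambda_2/2}$, both pasts at each $\tau_i$, $1\le i\le m$, are $(\tau_i-L,\Lambda_2)$-good. For two such pasts, the coupling in (b) fails with conditional probability at most $2e^{-c_0\Lambda_2/2}+CL^{-1/1000}$. The sum of all these bounds is at most $\alpha(n)$.
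\end{proof}

\section{The Invariance Principle}

We now state the main result, for an arbitrary temperature.

\begin{teo}[Invariance principle]\label{th:main}
Let $V\in C^4(\R)$ be periodic with $\max V''<4M-2$. Let $\beta>0$, and start \eqref{eq:motion} from the Gibbs measure $\mu$. There is a constant $0<D<\infty$ such that
\begin{equation}\label{eq:variance}
  \bE_\mu\bigl(q(t)-q(0)\bigr)^2=2Dt+O(t/\log t)\qquad\text{as }t\to\infty .
\end{equation}
As $A\to\infty$, the process $A^{-1/2}(q(At)-q(0))$, $t\ge0$, converges in distribution in $C([0,\infty))$ to a Brownian motion of variance $2Dt$. For each $t$, all moments converge as well.
\end{teo}

\begin{rem}
The theorem also applies to a particle inside a doubly infinite chain, provided that $\max V''<4(M-1)$. The odd part of that chain decouples from the particle. The even part $(y_j+y_{-j})/2$ obeys \eqref{eq:motion} with $(M,V,\beta)$ replaced by $(M/2,V/2,2\beta)$.
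\end{rem}

We prove the theorem first with $D\ge0$, and then show that $D>0$.

\subsection{Convergence}

Write $Q(s,t)=q(t)-q(s)$ and $\sigma^2(t)=\bE_\mu Q(0,t)^2$. The increments $Q$ are stationary and centered. To study them on a bounded time interval, we choose $T$ beyond that interval and work under $\nu$. By Remark~\ref{rem:gauss},
\begin{equation}\label{eq:QX}
  \bigl\|Q(s,t)-(X(t)-X(s))\bigr\|_{L^4(\nu)}\le C\qquad(0\le s\le t\le T).
\end{equation}

Let $t\ge4$ and $0\le u\le t$. By Lemma~\ref{lem:moments}, replacing $Q(0,t)$ by $Q(0,t-\sqrt t)$ changes its covariance with $Q(t,t+u)$ by $O(t^{3/4})$. By \eqref{eq:QX}, passing to increments of $X$ changes it by $O(\sqrt t)$. We then apply Davydov's inequality \cite{Davydov}: if $f$ and $g$ are measurable with respect to $\sigma$-algebras with strong mixing coefficient $\alpha$, then $|\operatorname{Cov}(f,g)|\le C\alpha^{1/2}\|f\|_4\|g\|_4$. With Theorem~\ref{th:mix} this gives
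\begin{equation}\label{eq:additive}
  |\sigma^2(t+u)-\sigma^2(t)-\sigma^2(u)|\le Ct^{3/4}+Ct\,\alpha(\sqrt t)^{1/2}\le\frac{Ct}{(\log t)^2}.
\end{equation}

Take $u=t$ and sum along the sequence $2^jt$. The limit $\Sigma(t)=\lim_j2^{-j}\sigma^2(2^jt)$ exists for every $t>0$, and $|\sigma^2(t)-\Sigma(t)|\le Ct/\log t$ for $t\ge4$. By \eqref{eq:additive}, $\Sigma$ is additive. Being nonnegative, it is linear: $\Sigma(t)=2Dt$ with $0\le D<\infty$. This proves \eqref{eq:variance}.

By Lemma~\ref{lem:moments} and Kolmogorov's criterion, the rescaled processes are tight. The same lemma shows that all their powers at a fixed time are uniformly integrable. Every limit point is thus a continuous centered process with stationary increments and variance $2Dt$.

By \eqref{eq:QX} and Theorem~\ref{th:mix}, its increments before any time $s$ are independent of its increments after any time $s'>s$. By continuity of the paths, it has independent increments. A continuous centered process with stationary independent increments is a Brownian motion. This identifies the limit.

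\subsection{The diffusion constant is positive}

We use a Chapman--Robbins bound \cite{CR}, for the shifts that add one full period to the path. Let $T$ be a positive integer, let $\bE$ be the expectation for $\nu_0$, and abbreviate $\cH(X)=\cH(\cS X,\zeta_X)$. For a Cameron--Martin function $h$ put
\[
  \rho_h=\exp\Bigl(\cH(X)-\cH(X+h)-\int h'\,dX-\tfrac12\|h'\|_2^2\Bigr).
\]
Then $\bE[\rho_h\,\phi(X+h)]=\bE\,\phi(X)$ for every integrable $\phi$.

For integers $0\le m<T$, let $h_m(t)=a\min(1,(t-m)_+)$ and $\rho_m=\rho_{h_m}$. Take $\phi=1$ and then $\phi=Y:=X(T)-X(0)$. This gives
\begin{equation}\label{eq:CR}
  \bE\rho_m=1,\qquad \bE[(\rho_m-1)Y]=-a .
\end{equation}

The functions $k_m=\cS h_m-a\one_{\{t>m\}}$ and $\zeta_{h_m}$ are $O(\jb{t-m}^{-5/4})$. By \eqref{eq:periodic}, adding $h_m$ to $X$ has the same effect on $\cH$ as adding $(k_m,\zeta_{h_m})$ to $(x,\zeta)$. Hence, by \eqref{eq:hess},
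\[
  |\log\rho_m|\le C|e(m+1)|+C\int(1+\zeta^*)\jb{t-m}^{-5/4}\,dt .
\]
For $m\ne n$ we have $(h_m',h_n')=0$, so $\log(\rho_m\rho_n)-\log\rho_{h_m+h_n}$ is a mixed second difference of $\cH$. Using \eqref{eq:hess}, \eqref{eq:elliptic} and $D_\zeta\cH=-F$, we get
\[
  |\log(\rho_m\rho_n)-\log\rho_{h_m+h_n}|\le C\int(1+\zeta^*)\jb{t-m}^{-5/4}\jb{t-n}^{-5/4}\,dt .
\]
By Remark~\ref{rem:gauss}, the right side has $L^2$ norm $O(\jb{m-n}^{-5/4})$, and each moment of $\rho_m$ and of $\rho_{h_m+h_n}$ is bounded uniformly in $m$, $n$ and $T$.

Now $\bE\rho_{h_m+h_n}=1$ and $|e^u-e^{u'}|\le|u-u'|(e^u+e^{u'})$. It follows that
\[
  |\bE(\rho_m-1)(\rho_n-1)|=|\bE(\rho_m\rho_n-\rho_{h_m+h_n})|\le C\jb{m-n}^{-5/4}\qquad(m\ne n).
\]
Therefore $\bE\bigl(\sum_m(\rho_m-1)\bigr)^2\le CT$. Summing \eqref{eq:CR} over $m$ and applying Cauchy--Schwarz gives $(aT)^2\le CT\,\bE Y^2$. Since $d\nu/d\nu_0\ge c$, we obtain $\bE_\nu Y^2\ge cT$. By \eqref{eq:QX} and \eqref{eq:variance}, $D>0$. This completes the proof of Theorem~\ref{th:main}. \qed

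\section{Appendix}

We first record the asymptotics of the kernels. The functions $\hat K=(\hat\kappa_1-1)/(i\omega)$ and $\hat G$ are smooth away from $\omega=\pm2$; at the origin this uses $\hat\kappa_1(0)=1$ and $\chi(0)>0$. At infinity they are symbols of orders $-1$ and $-2$.

Near $\pm2$, each of $\hat K$ and $\hat\kappa_1$ is a smooth function plus a smooth multiple of $(4-\omega^2)_+^{1/4}$. Likewise $\hat G$ is a smooth function plus a smooth multiple of $\sqrt{1-\omega^2/4}$. To see this, rationalize its denominator, which equals $2-4M\neq0$ at $\pm2$.

The standard expansion of Fourier integrals at algebraic singularities \cite[\S2.8]{Erdelyi} now gives
\begin{equation}\label{eq:asym}
  A(t)=\re(b_\pm e^{2it})\jb t^{-r}+O(\jb t^{-9/4})\qquad(\pm t>0)
\end{equation}
with complex constants $b_\pm$. Here $r=5/4$ for $A=K,\kappa_1$, and $r=3/2$ for $A=G,G^T$.

\begin{proof}[Proof of Lemma~\ref{lem:R}]
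Let $\mathcal D$ be the Fourier multiplier $i\omega Z-\chi$, with domain $H^2(\R)$. By \eqref{eq:coercive} and \eqref{eq:chi}, both $-(\mathcal D+W)$ and its adjoint have real part at least $c$. So $R_W=(\mathcal D+W)^{-1}$ exists on $L^2$ and has norm at most $1/c$. It satisfies the stated identities, because $G=\mathcal D^{-1}$. Its kernel
\[
  R_W(t,s)=G(t-s)-\bigl(G(t-\cdot),\,W(1+GW)^{-1}G(\cdot-s)\bigr)
\]
is continuous. By translation it suffices to bound $f=R_W(\cdot,0)$, which is the unique $L^2$ solution of $(1+GW)f=G$.

For a weight $w$ we have $w(1+GW)w^{-1}=1+GW+EW$, where $E$ has kernel
\[
  E(t,s)=G(t-s)\Bigl(\frac{w(t)}{w(s)}-1\Bigr).
\]
Take first $w=(1+\epsilon|t|)^{3/4}$. Since $|w(t)-w(s)|\le(\epsilon|t-s|)^{3/4}$, the squared Hilbert--Schmidt norm of $E$ is at most $C\epsilon^{3/2}\int w^{-2}\le C\epsilon^{1/2}$. For a small fixed $\epsilon$, the conjugated operator thus has a uniformly bounded inverse on $L^2$. As $wG\in L^2$, we get $\|wf\|_2\le C$, and hence $\|f\|_1\le C$. The same argument applies to the transposed kernel. So $1-R_WW$ is uniformly bounded on $L^\infty$, and it inverts $1+GW$ there.

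Take next $w=(1+\epsilon|t|)^{3/2}$. If $|t-s|\le\epsilon^{-1/2}$, then $|w(t)/w(s)-1|\le C\epsilon^{1/2}$. In general $w(t)/w(s)\le C+C(\epsilon|t-s|)^{3/2}/w(s)$. Therefore
\[
  \sup_t\int|E(t,s)|\,ds\le C\epsilon^{1/2}+C\epsilon^{1/4}+C\epsilon^{3/2}\int w^{-1}\le C\epsilon^{1/4}.
\]
For a small fixed $\epsilon$, the conjugated operator has a uniformly bounded inverse on $L^\infty$. Since $wG$ is bounded, the equation for $f$ has a solution bounded by $C/w$. This solution lies in $L^2$, so it equals $f$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
Normalize $\|f\|_{(2\eta)}=\|g\|_{(2\eta)}=1$. We treat $t>0$; negative times are symmetric. There
\[
  \cC_Af(t)=-\int_0^\infty A(t+s)f(-s)\,ds .
\]
The remainder in \eqref{eq:asym} contributes $O(\jb t^{-5/4+2\eta})$. This remains integrable after multiplication by $|g|\le\jb t^{2\eta}$.

For the main term, note that $\Phi(s)=\int_0^se^{2iu}f(-u)\,du$ is $O(\jb s^{1/2+2\eta})$, because $f$ is real. Integration by parts gives
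\[
  \psi(t):=\int_0^\infty\frac{e^{2is}f(-s)}{(1+t+s)^{r}}\,ds
  =r\int_0^\infty\frac{\Phi(s)}{(1+t+s)^{r+1}}\,ds .
\]
Since $r\ge5/4$, we obtain $|\psi(t)|\le C\jb t^{-3/4+2\eta}$ and $|\psi'(t)|\le C\jb t^{-7/4+2\eta}$. The first of these bounds proves the pointwise estimate. Integrating by parts in $t$, the second gives
\[
  \Bigl|\int_0^\infty e^{2it}g(t)\psi(t)\,dt\Bigr|
  \le C\int_0^\infty\jb t^{1/2+2\eta}\jb t^{-7/4+2\eta}\,dt\le C . \qedhere
\]
\end{proof}

\begin{teo}[{special case of \cite[Chapter II, Theorem 5.4]{Kuo}}]\label{th:kuo}
Let $\cE^*\subset\mathfrak H\subset\cE$ be an abstract Wiener space with Gaussian measure $P$. Let $\Xi=1+U$ be a homeomorphism of $\cE$, where $U\colon\cE\to\cE^*$ is continuously differentiable. Suppose that $DU(X)$ restricted to $\mathfrak H$ is of trace class and depends continuously on $X$ in trace norm, and that $1+DU(X)$ is invertible on $\mathfrak H$ for every $X$. Then, for every measurable $\phi\ge0$,
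\[
  \int\phi\,dP=\int\phi(\Xi(X))\,|\det(1+DU(X))|\,
  \exp\Bigl(-\langle U(X),X\rangle-\tfrac12|U(X)|_{\mathfrak H}^2\Bigr)\,P(dX).
\]
\end{teo}

\begin{thebibliography}{GHMN20}

\bibitem[AZ80]{AZ} H. Amann and E. Zehnder, Nontrivial solutions for a class of nonresonance problems and applications to nonlinear differential equations, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 7 (1980), 539--603.

\bibitem[BFG99]{BFG} X. Bressaud, R. Fern\'andez and A. Galves, Decay of correlations for non H\"olderian dynamics. A coupling approach, \emph{Electron. J. Probab.} 4 (1999), no.~3.

\bibitem[BK77]{BK} G. N. Bochkov and Yu. E. Kuzovlev, General theory of thermal fluctuations in nonlinear systems, \emph{Sov. Phys. JETP} 45 (1977), 125--130.

\bibitem[BLP79]{BLP} J. Bricmont, J. L. Lebowitz and C. E. Pfister, On the equivalence of boundary conditions, \emph{J. Stat. Phys.} 21 (1979), 573--582.

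\bibitem[BS05]{BS} V. Betz and H. Spohn, A central limit theorem for Gibbs measures relative to Brownian motion, \emph{Probab. Theory Related Fields} 131 (2005), 459--478.

\bibitem[CR51]{CR} D. G. Chapman and H. Robbins, Minimum variance estimation without regularity assumptions, \emph{Ann. Math. Statist.} 22 (1951), 581--586.

\bibitem[Dav68]{Davydov} Yu. A. Davydov, Convergence of distributions generated by stationary stochastic processes, \emph{Theory Probab. Appl.} 13 (1968), 691--696.

\bibitem[DW07]{DW} A. Dhar and K. Wagh, Equilibration problem for the generalized Langevin equation, \emph{Europhys. Lett.} 79 (2007), 60003.

\bibitem[Dys69]{Dyson} F. J. Dyson, Existence of a phase-transition in a one-dimensional Ising ferromagnet, \emph{Comm. Math. Phys.} 12 (1969), 91--107.

\bibitem[EMS01]{EMS} W. E, J. C. Mattingly and Ya. Sinai, Gibbsian dynamics and ergodicity for the stochastically forced Navier--Stokes equation, \emph{Comm. Math. Phys.} 224 (2001), 83--106.

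\bibitem[Erd56]{Erdelyi} A. Erd\'elyi, \emph{Asymptotic Expansions}, Dover, 1956.

\bibitem[FKM65]{FKM} G. W. Ford, M. Kac and P. Mazur, Statistical mechanics of assemblies of coupled oscillators, \emph{J. Math. Phys.} 6 (1965), 504--515.

\bibitem[GHMN20]{GHMN} N. Glatt-Holtz, D. Herzog, S. McKinley and H. Nguyen, The generalized Langevin equation with power-law memory in a nonlinear potential well, \emph{Nonlinearity} 33 (2020); arXiv:1804.00202.

\bibitem[Hai07]{Hairer} M. Hairer, Ergodic properties of a class of non-Markovian processes, arXiv:0708.3338.

\bibitem[HMN21]{HMN} D. P. Herzog, J. C. Mattingly and H. D. Nguyen, Gibbsian dynamics and the generalized Langevin equation, arXiv:2111.04187.

\bibitem[HP04]{HP} M. Hairer and G. A. Pavliotis, Periodic homogenization for hypoelliptic diffusions, \emph{J. Stat. Phys.} 117 (2004), 261--279.

\bibitem[Jaf90]{Jaffard} S. Jaffard, Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990), 461--476.

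\bibitem[JP98]{JP} V. Jak\v si\'c and C.-A. Pillet, Ergodic properties of classical dissipative systems I, \emph{Acta Math.} 181 (1998), 245--282.

\bibitem[Kuo75]{Kuo} H.-H. Kuo, \emph{Gaussian Measures in Banach Spaces}, Lecture Notes in Math. 463, Springer, 1975.

\bibitem[OP11]{OP} M. Ottobre and G. A. Pavliotis, Asymptotic analysis for the generalized Langevin equation, \emph{Nonlinearity} 24 (2011), 1629--1653.

\bibitem[PSV21]{PSV} G. A. Pavliotis, G. Stoltz and U. Vaes, Scaling limits for the generalized Langevin equation, \emph{J. Nonlinear Sci.} 31 (2021); arXiv:2007.16087.

\bibitem[Rod89]{Rodenhausen} H. Rodenhausen, Einstein's relation between diffusion constant and mobility for a diffusion model, \emph{J. Stat. Phys.} 55 (1989), 1065--1088.

\bibitem[Rub60]{Rubin} R. J. Rubin, Statistical dynamics of simple cubic lattices. Model for the study of Brownian motion, \emph{J. Math. Phys.} 1 (1960), 309--318.

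\bibitem[SS86]{SS} Ya. G. Sinai and M. R. Soloveichik, One-dimensional classical massive particle in the ideal gas, \emph{Comm. Math. Phys.} 104 (1986), 423--443.

\bibitem[ST86]{ST} D. Sz\'asz and B. T\'oth, Bounds for the limiting variance of the ``heavy particle'' in $\R^1$, \emph{Comm. Math. Phys.} 104 (1986), 445--455.

\bibitem[Zwa73]{Zwanzig} R. Zwanzig, Nonlinear generalized Langevin equations, \emph{J. Stat. Phys.} 9 (1973), 215--220.

\end{thebibliography}

\end{document}
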